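# Short proofs of Rojas's theorems on the criticality of potential centers

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Consider a family of centers $\dot x=-y$, $\dot y=V_\mu'(x)$ with period function $T_\mu(h)$, $0<h<h_0(\mu)$. The *criticality* at $\mu_0$ is the maximal number of critical periodic orbits that tend, in the Hausdorff metric of $\mathbb{RP}^2$, to the outer boundary $\Pi_{\mu_0}$ of the period annulus as $\mu\to\mu_0$. It is governed by the operator
$$\mathscr F[f](x)=\int_0^{\pi/2}f(x\sin\theta)\,d\theta=\int_0^x\frac{f(t)\,dt}{\sqrt{x^2-t^2}}.$$

The main theorem of Rojas [R, Theorem C] gives the leading term of $\mathscr F[f_\mu]$ at infinity, uniformly in $\mu$, when the development of $f_\mu$ begins with negative even powers. From it he derives two criticality criteria (Theorems D and E). He applies these to a power-like family and to Loud's centers (Theorems A and B).

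**Known proofs.** The only proof of Theorem C that I know is the one in [R]. An induction with a uniform l'Hôpital rule reduces it to three earlier theorems: [MRV1, Theorems 2.13 and 2.17] and [R0, Theorem C]. The last of these uses a hypergeometric connection formula. Theorems A and B also need Wronskian expansions and a long appendix of moment computations.

Marín and Villadelprat [MV] removed the side conditions in Theorem B, as part of a much wider result. Their work rests on three earlier papers on the Dulac time. It includes five pages of hypergeometric computation on the common zeros of two coefficients.

**What is new.**

* Section 2 proves one expansion by subtracting a Taylor polynomial from the kernel. It replaces the three earlier theorems, and Section 3 reads off all six cases of Theorem C, and then Theorems D and E. Two slips in the statements of [R] are corrected there.
* Section 4, which does not use the expansion, proves Theorems A and B by positivity and Fatou's lemma. It needs no Wronskians, compensators or hypergeometric functions.
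* The proofs remove the side conditions of Theorem B, as [MV] did. They also cover the parameters $(q,p)=(-2,1)$ and $(-\frac23,\frac13)$ excluded from Theorem A. To my knowledge these two cases are new.

No lemma of [R], [R0], [MRV1] or [MRV2] is assumed. Kernel subtraction and Hadamard finite parts are classical tools [MW; W, Chapter VI]. The reduction of criticality to $\mathscr F$ through Euler operators is due to [MRV1, MRV2] and is reproved below.

**Conventions.** The parameter $\mu$ ranges over a small neighbourhood $U$ of $\mu_0$, and a subscript $0$ on a parameter means its value at $\mu_0$. Families are jointly continuous, together with the $x$-derivatives that occur. Limits are joint in the variable and $\mu\to\mu_0$, and $O(\cdot)$ is uniform in $\mu$. Put
$$(1-u^2)^{-1/2}=\sum_{k\ge0}c_ku^{2k},\qquad \omega(x,\alpha)=\int_1^xt^\alpha dt,\qquad G(\lambda)=\frac{\sqrt\pi\,\Gamma(\frac{1+\lambda}2)}{2\,\Gamma(1+\frac\lambda2)}.$$
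Then $G(\lambda)=\int_0^1u^\lambda(1-u^2)^{-1/2}du$ for $\operatorname{Re}\lambda>-1$. The zeros of $G$ are $-2,-4,\dots$.

## 2. The expansion

Call a family $f_\mu\in C[0,\infty)$ *admissible* if
$$f_\mu(t)=\sum_{j=1}^Ja_j(\mu)t^{-2j}+t^{\beta(\mu)}b(t,\mu)\qquad(t\ge1),\tag{1}$$
where $a_j,\beta$ are continuous and $b$ is continuous on $[1,\infty]\times U$. Write $b(\mu)=b(\infty,\mu)$. Let $m\ge0$ be the least integer with $\beta_0+2m\ge-1$.

For $k<m$, the integral $\int_0^Rt^{2k}f_\mu\,dt$ equals a constant, plus a combination of odd powers of $R$, plus $o(1)$. The constant is the *finite part*. It equals $\int_0^\infty t^{2k}f_\mu\,dt$ whenever this integral converges. Let $C_k[f_\mu]$ be $c_k$ times the finite part:
$$C_k[f_\mu]=c_k\Big(\int_0^1t^{2k}f_\mu\,dt-\sum_j\frac{a_j}{2k-2j+1}+\int_1^\infty t^{2k+\beta}b(t,\mu)\,dt\Big).\tag{2}$$
This is continuous in $\mu$.

**Theorem 1.** *For an admissible family, as $(x,\mu)\to(\infty,\mu_0)$,*
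$$\mathscr F[f_\mu](x)-\sum_{k<m}\frac{C_k[f_\mu]}{x^{2k+1}}=\begin{cases}\big(b(\mu_0)G(\beta_0)+o(1)\big)\,x^{\beta(\mu)},&\beta_0+2m>-1,\\[3pt] \big(b(\mu_0)c_m+o(1)\big)\,\omega(x,\beta(\mu)+2m)\,x^{-2m-1},&\beta_0+2m=-1.\end{cases}$$

*Proof.* Split $f_\mu$ into three pieces, matching the three terms of (2).

On $[0,1]$, expand $(x^2-t^2)^{-1/2}=\sum c_kt^{2k}x^{-2k-1}$. This gives the first term of (2), with error $O(x^{-2m-1})$.

For $\operatorname{Re}\lambda>-1$ and $x>1$, writing $\int_1^x=\int_0^x-\int_0^1$ gives
$$\int_1^x\frac{t^\lambda\,dt}{\sqrt{x^2-t^2}}=G(\lambda)x^\lambda-\sum_{k\ge0}\frac{c_k\,x^{-2k-1}}{2k+\lambda+1}.$$
By analytic continuation this holds at $\lambda=-2j$, where $G$ vanishes. So the even powers give the second term of (2), again with error $O(x^{-2m-1})$.

For the last piece put
$$K(u)=(1-u^2)^{-1/2}\mathbf 1_{u<1}-\sum_{k<m}c_ku^{2k}.$$
This piece gives the third term of (2) plus exactly
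$$\mathcal R=x^\beta\int_{1/x}^\infty K(u)\,u^\beta\,b(xu,\mu)\,du.$$
The function $K$ is locally integrable and equals $c_mu^{2m}+O(u^{2m+2})$ at $0$. For $u>1$ it is $O(u^{2m-2})$, or zero if $m=0$.

*Case $\beta_0+2m>-1$.* For small $\eta>0$, the function $|K(u)|(u^{\beta_0-\eta}+u^{\beta_0+\eta})$ is integrable. By dominated convergence, $x^{-\beta}\mathcal R$ tends to $b(\mu_0)$ times
$$\int_0^\infty K u^{\beta_0}du=\int_0^1Ku^{\beta_0}du+\sum_{k<m}\frac{c_k}{2k+\beta_0+1}.$$
The right side is meromorphic for $\operatorname{Re}\beta_0>-2m-1$. It equals $G(\beta_0)$ for $\operatorname{Re}\beta_0>-1$, hence throughout. The earlier errors are $o(x^\beta)$.

*Case $\beta_0+2m=-1$.* The same domination applies to $K-c_mu^{2m}\mathbf 1_{u<1}$, so
$$\mathcal R=c_mx^{-2m-1}\int_1^xt^{\beta+2m}b(t,\mu)\,dt+O(x^\beta).\tag{3}$$
By Fatou's lemma, both
$$\omega=\int_1^xt^{\beta+2m}dt\qquad\text{and}\qquad x^{-\beta-2m-1}\omega=\int_{1/x}^1u^{\beta+2m}du$$
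tend to infinity. Hence the errors $O(x^{-2m-1})$ and $O(x^\beta)$ are $o(\omega x^{-2m-1})$. The integral in (3) is $(b(\mu_0)+o(1))\omega$, because $b(t,\mu)\to b(\mu_0)$ and each fixed interval $[1,R]$ contributes $O(1)$. ∎

## 3. Theorems C, D and E

We recall the notation of [R]:
$$M_i[f]=\int_0^\infty t^{2i-2}f\,dt,\qquad [f]_0=f,\qquad[f]_{k+1}=x^2[f]_k+x\int_0^x[f]_k,$$
$$\Omega(x,\alpha)=(\alpha+1)G(\alpha)\omega(x,\alpha),\qquad \mathscr L f=\frac{W[x^{\nu_1},\dots,x^{\nu_n},f]}{x^{\sum(\nu_i-i)}}.$$
Here $W$ is the Wronskian, $n\ge0$, and the $\nu_i(\mu)$ are continuous and distinct. With $\Theta=x\,d/dx$,
$$\mathscr L=\prod_{i<j}(\nu_j-\nu_i)\prod_i(\Theta-\nu_i),\tag{4}$$
since both sides have order $n$, the same kernel and the same leading coefficient. Differentiation under the integral gives $\Theta\mathscr F=\mathscr F\Theta$, so $\mathscr L\mathscr F=\mathscr F\mathscr L$.

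The hypothesis $\mathscr Lf_\mu\sim\sum_{i=1}^N a_ix^{-2n_i}+bx^\beta$ of [R] is a special case of (1), with $J=n_N$.

**Theorem 2** ([R, Theorem C]). *Let $f_\mu$ be analytic on $[0,\infty)$. Suppose $L_\mu=\mathscr Lf_\mu$ satisfies (1) with $J\ge1$, $\beta_0<-2J$ and $b(\mu_0)\ne0$, so that $m\ge J$. Put*
$$P_k=M_1[[L_\mu]_k]\quad(0\le k<J),\qquad P_{J+i}=c_iM_{i+1}[[L_\mu]_J]\quad(0\le i<m-J),$$
*and $\pi_m=\prod_{j=1}^m\frac{\beta+2j}{\beta+2j-1}$. Each $P_k$ is defined when the preceding ones vanish, and:*

1. *If $P_0\equiv\dots\equiv P_{k-1}\equiv0$ and $P_k(\mu_0)\neq0$ for some $k<m$, then $\mathscr L\mathscr F[f_\mu]\sim P_k\,x^{-2k-1}$.*
2. *If all $P_k\equiv0$ and $\beta_0+2m\notin\{-1,0\}$, then $\mathscr L\mathscr F[f_\mu]\sim\pi_m\,b\,G(\beta+2m)\,x^\beta$.*
3. *If all $P_k\equiv0$ and $\beta_0+2m=-1$, then $\mathscr L\mathscr F[f_\mu]\sim\pi_m\,b\,\Omega(x,\beta+2m)\,x^{-2m-1}$.*

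*As in [R], $\sim$ means that the ratio tends to $1$ as $(x,\mu)\to(\infty,\hat\mu)$. This holds for every $\hat\mu$ near $\mu_0$ in items 1 and 2, and for $\hat\mu=\mu_0$ in item 3.*

Item 1 is cases (a) and (d1) of [R], item 2 is (c) and (d2), and item 3 is (b) and (d3). The positive factor $c_i$, which is $1$ for $i=0$, is missing from (d1) as printed. Theorem 1 shows that it must be there.

*Proof.* We first show that $P_k=C_k[L_\mu]$. Fix $\mu$ and let $f$ have the form (1) with $m\ge1$. Then $C_0[f]=M_1[f]$. If this vanishes, then
$$[f]_1=x^2f-x\int_x^\infty f.$$
This operation sends $x^\lambda$ to $\frac{\lambda+2}{\lambda+1}x^{\lambda+2}$ and $o(x^\beta)$ to $o(x^{\beta+2})$. So $[f]_1$ has the form (1) with $J-1,\beta+2,m-1$ in place of $J,\beta,m$. For $k<m-1$, integration by parts gives
$$\int_0^Rt^{2k}[f]_1\,dt=\frac{2k+1}{2k+2}\int_0^Rt^{2k+2}f\,dt-\frac{R^{2k+2}}{2k+2}\int_R^\infty f\,dt.$$
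The last term consists of odd powers of $R$ and $o(1)$. Since $c_{k+1}=\frac{2k+1}{2k+2}c_k$, we get $C_k[[f]_1]=C_{k+1}[f]$. Iterating, if $M_1[[f]_j]=0$ for all $j<k$, then
$$c_iM_{i+1}[[f]_k]=C_{k+i}[f]\qquad(k+i<m)\tag{5}$$
whenever the left side converges. It converges if $i=0$, and also if $k=J$, when no even powers remain. Thus $P_k=C_k[L_\mu]$.

Now apply Theorem 1 to $\mathscr L\mathscr F[f_\mu]=\mathscr F[L_\mu]$.

In both cases of that theorem the right side is $O(x^{1-2m-\eta})$ near $\mu_0$, for some $\eta>0$. This gives item 1.

Item 2 follows from $G(\beta)=\pi_mG(\beta+2m)$. Its conditions on $\beta_0$ and $b(\mu_0)$ are open, so Theorem 1 applies at each nearby $\hat\mu$.

Item 3 follows because $\pi_m=c_m$ at $\beta=-2m-1$, and $(\alpha+1)G(\alpha)\to1$ as $\alpha\to-1$. ∎

This completes the proof of the main theorem.

### The criticality criteria

Assume hypothesis (H) of [R]. That is, all derivatives of the analytic potential $V_\mu$ are jointly continuous, and $h_0$ and the endpoints of the projection of the annulus are each continuous or identically infinite.

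For $h_1<h_0(\mu_0)$ and $\mu$ near $\mu_0$, orbits of energy at most $h_1$ stay away from $\Pi_{\mu_0}$. So to bound the criticality it suffices to count zeros of $T_\mu'$ for $(h,\mu)$ near $(h_0(\mu_0),\mu_0)$.

Let $g=\operatorname{sgn}(x)\sqrt{V_\mu}$ and $f(x)=x(g^{-1})''(x)-x(g^{-1})''(-x)$. Differentiating
$$T(h)=\sqrt2\int_{-\pi/2}^{\pi/2}(g^{-1})'(\sqrt h\sin\theta)\,d\theta$$
gives $\mathscr F[f](\sqrt h)=\sqrt2\,h\,T'(h)$.

If $h_0=\infty$, put $\tilde f=f$. Otherwise put $\tilde f(x)=(1-z^2)f(\sqrt{h_0}\,z)$ with $z=x/\sqrt{1+x^2}$. The same substitution in the integration variable then gives
$$\mathscr F[\tilde f](x)=\sqrt{1-z^2}\,\mathscr F[f](\sqrt{h_0}\,z).$$
In both cases, zeros of $T'$ near $h_0$ correspond to zeros of $\mathscr F[\tilde f]$ near infinity.

**Corollary 3.** *Suppose $L_\mu=\mathscr L\tilde f_\mu$ is admissible. The criticality is at most $n$ in each of these cases:*

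* *for some $k<m$, $C_j[L_\mu]\equiv0$ for all $j<k$ and $C_k[L_{\mu_0}]\neq0$;*
* *$C_k[L_\mu]\equiv0$ for all $k<m$, $b(\mu_0)\ne0$, and $\beta_0\notin\{-2,-4,\dots\}$.*

*Proof.* By Theorem 1, $\mathscr L\mathscr F[\tilde f_\mu]$ has no zeros near $(\infty,\mu_0)$. Since $(\Theta-\nu)y=x^{\nu+1}(x^{-\nu}y)'$, formula (4) and Rolle's theorem leave $\mathscr F[\tilde f_\mu]$ at most $n$ zeros there. ∎

By (5), the case $h_0=\infty$ contains Theorem D.

The case $h_0<\infty$ contains Theorem E. Changing variables in the Wronskian shows that the function $D_\mu$ of that theorem satisfies $L_\mu(x)=(1-z^2)D_\mu(z)$. Since $1-z^2=(1+x^2)^{-1}$, the hypothesis $D_\mu\sim\sum a_i(1-z^2)^{n_i}+b(1-z^2)^\beta$ makes $L_\mu$ admissible with exponent $-2\beta-2$. The momenta $N_i[[D_\mu]^k]$ of [R] are the $M_i[[L_\mu]_k]$ written in the variable $z$, so (5) applies.

There is an index slip in the printed Theorem E. The term $(1-z^2)^{n_N}$ corresponds to $x^{-2(n_N+1)}$, so the momenta in E(b) and E(c2) must be read with $n_N+1$ in place of $n_N$. The proof in [R] requires this reading, and [R, Proposition 4.6] checks the extra momentum when it applies E(b).

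## 4. Theorems A and B

The two families are
$$\dot x=-y,\qquad \dot y=(x+1)^p-(x+1)^q\qquad(p>q),\tag{P}$$
$$\dot x=-y+xy,\qquad\dot y=x+Dx^2+Fy^2\qquad(1<F<\tfrac32,\ -F<D<-\tfrac12).\tag{L}$$
For (L), the curve $D=\mathcal G(F)$ of [MMV] is the set where the derivative of the period tends to zero at the outer boundary.

**Theorem 4.** *The criticality is exactly one in the following cases:*

* *(a) family (P), with $p_0=1$ and $-3<q_0<-1$;*
* *(b) family (P), with $p_0+2q_0+1=0$ and $-1<q_0<-\frac12$;*
* *(c) family (L), with $D_0=\mathcal G(F_0)$ and $1<F_0<\frac43$.*

Parts (a) and (b) contain Theorem A, and (c) contains Theorem B.

In each case we show that $T'_\mu$ has at most one zero near the boundary. The lower bound was already known [MRV1, MMV], but it comes out too. We find parameters arbitrarily close to $\mu_0$ for which $T'_\mu$ has either sign near $h_0$. By connectedness, $T'_\mu(h)$ then vanishes at points $(h,\mu)\to(h_0(\mu_0),\mu_0)$. The corresponding orbits tend to $\Pi_{\mu_0}$, since the nested ovals fill an explicit region that moves continuously with $\mu$. This region is a half-plane in (a), the set $\{y^2/2+V_\mu<h_0\}$ in (b), and the inside of a branch of a hyperbola in (c).

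### Proof of (a)

Put $u=x+1$, $a=p+1$ and $c=-q-1$, so $a_0=2$ and $0<c_0<2$. Use the potential $u^a/a+u^{-c}/c$, and call the corresponding energy $E$. Let $\ell(E)=u_+-u_-$ be the distance between the turning points, with $\ell=0$ below the minimum energy. Put
$$Ag(E)=\int_0^E\frac{g(v)\,dv}{\sqrt{E-v}},\qquad\Theta=E\frac d{dE}.$$
Scaling $v$ by $E$ shows that $\Theta A=A(\Theta+\frac12)$ on smooth functions. The orbit encloses area $\sqrt2A\ell$, and the derivative of this area is $T$. Hence
$$Y:=E^2T'/\sqrt2=\Theta(\Theta-1)A\ell.$$

Apply the implicit function theorem to $u_+(aE)^{-1/a}$ and $u_-(cE)^{1/c}$, both of which tend to $1$. For large $E$ it gives
$$\ell=(aE)^{1/a}-E^{\gamma_1}\psi_1(E^{-1-c/a})-E^{\gamma_2}\psi_2(E^{-1-a/c}),\qquad \gamma_1=\frac{1-c}a-1,\quad\gamma_2=-\frac1c.$$
Here the $\psi_i$ are analytic at $0$, jointly with $\mu$, and $\psi_i(0)>0$.

With a fixed smooth cutoff, write $\ell=\ell_0+\ell_1$, where $\ell_0$ has bounded support and $\ell_1$ is smooth. Each $\Theta^jA\ell_0$ is $O(E^{-1/2})$. So, with $P(\gamma)=(\gamma-\frac1a)(\gamma^2-\frac14)$,
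$$\sqrt E\,\big(\Theta-\tfrac1a-\tfrac12\big)Y=\int_0^E\frac{(P(\Theta)\ell_1)(v)}{\sqrt{1-v/E}}\,dv+O(1).\tag{6}$$
The operator $P(\Theta)$ kills $E^{1/a}$. At $\mu_0$ both $\gamma_i<-\frac12$, so $P(\gamma_i)<0$. Thus $P(\Theta)\ell_1\ge\varepsilon(v^{\gamma_1}+v^{\gamma_2})$ for $v\ge R$, with fixed $\varepsilon,R>0$. The right side of (6) is therefore at least
$$\varepsilon\int_R^E(v^{\gamma_1}+v^{\gamma_2})\,dv-O(1).$$
At $\mu_0$ we have $\gamma_1\ge-1$ if $c_0\le1$, and $\gamma_2\ge-1$ if $c_0\ge1$. By Fatou's lemma, (6) tends to $+\infty$. By Rolle's theorem, $Y$ has at most one large zero.

For fixed $\mu$ with $a\neq2$, formula (6) holds for $\sqrt E\,Y$ with $(\Theta^2-\frac14)\ell_1\sim(a^{-2}-\frac14)(av)^{1/a}$ in the integrand. So $T'$ eventually has the sign of $2-a$, and both signs occur. ∎

### A lemma for finite energy

In (b) and (c) put $s=h_0-h$ and $\Phi=h_0-V$. After a change of variable, the period will take the form
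$$T(s)=\int_{\{\Phi>s\}}\frac{w(t)\,dt}{\sqrt{\Phi(t)-s}},\qquad\Phi=t(1-t)^\sigma\varphi(t),\quad w=(1-t)^{\tau-1}\psi(t),\quad 0<t<1.\tag{7}$$
Here $\sigma,\tau,\varphi,\psi$ are positive and analytic in $(t,\mu)\in[0,1]\times U$. Put $\kappa=\tau/\sigma$, and let $Z_\mu(\lambda)$ be the meromorphic continuation of $\int_0^1\Phi^\lambda w\,dt$.

**Lemma 5.** *Let $\kappa_0>2$. As $(s,\mu)\to(0,\mu_0)$,*
$$T'(s)\to\tfrac12Z_{\mu_0}(-\tfrac32),\qquad T''(s)\to\begin{cases}\frac34Z_{\mu_0}(-\frac52),&\kappa_0>\frac52,\\ +\infty,&\kappa_0\le\frac52.\end{cases}$$

*Proof.* Put $v=\Phi(t)$. Near $t=0$, $v$ is an analytic coordinate, and near $t=1$, so is $v^{1/\sigma}$. Hence, on some interval $(0,\delta)$, the image of $w\,dt$ under $\Phi$ has density
$$\rho(v)=\rho_0(v)+v^{\kappa-1}\rho_1(v^{1/\sigma}),$$
with $\rho_0,\rho_1$ analytic and $\rho_1(0)>0$. Take a smooth cutoff $\chi$, equal to $1$ near $0$ and supported in $[0,\delta)$, and put $r=\chi\rho$. For small $s$,
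$$T^{(k)}(s)=k!\,c_k\int(1-\chi(\Phi))(\Phi-s)^{-k-1/2}w\,dt+\int_0^\infty r^{(k)}(s+y)\,y^{-1/2}dy.\tag{8}$$
The first term is continuous at $s=0$.

Let $k\in\{1,2\}$ and $\kappa_0>k+\frac12$. Then $r^{(k)}(v)=O(v^{-\eta})$ for some $\eta\in(0,\frac12)$, so dominated convergence lets us put $s=0$ in (8). The result is $k!\,c_kZ(-k-\frac12)$, because integration by parts gives the continuation
$$Z(\lambda)=\int(1-\chi(\Phi))\Phi^\lambda w\,dt+\frac{(-1)^k}{(\lambda+1)\cdots(\lambda+k)}\int_0^\infty r^{(k)}(v)\,v^{\lambda+k}dv.$$

If $2<\kappa_0\le\frac52$, then $r''(v)\ge\varepsilon v^{\kappa-3}$ near $0$, and $r''$ is bounded elsewhere. Since $y^{\kappa_0-7/2}$ is not integrable at $0$, Fatou's lemma gives $T''\to+\infty$. ∎

By Rolle's theorem, two facts remain to be checked in (b) and (c):

* $Z_\mu(-\frac32)$ takes both signs arbitrarily near $\mu_0$;
* $Z_{\mu_0}(-\frac52)\ne0$ if $\kappa_0>\frac52$.

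### Proof of (b)

With $u=x+1$ we have $\Phi=\frac{u^{q+1}}{q+1}-\frac{u^{p+1}}{p+1}$ and $T=\sqrt2\int(\Phi-s)^{-1/2}du$. The substitution $t=1-\frac{q+1}{p+1}u^{p-q}$ gives (7), with $\varphi,\psi$ constant in $t$ and
$$\sigma=\frac{q+1}{p-q},\qquad\tau=\frac1{p-q},\qquad\kappa=\frac1{q+1}>2.$$
By the Beta integral, $Z(\lambda)$ is, for real $\lambda$, a positive multiple of
$$\frac{\Gamma(\lambda+1)\,\Gamma(\sigma\lambda+\tau)}{\Gamma(\sigma\lambda+\tau+\lambda+1)}.$$
At $\lambda=-\frac32$ the argument in the denominator is $-\frac{p+2q+1}{2(p-q)}$. So $Z(-\frac32)$ changes sign across the line $p+2q+1=0$.

On that line $\tau=\frac{1+3\sigma}2$, and $\kappa>\frac52$ means $\sigma<\frac12$. Then $Z(-\frac52)$ is a positive multiple of $\Gamma(-\frac32)\Gamma(\frac12-\sigma)/\Gamma(-1-\sigma)\neq0$. ∎

### Proof of (c)

**Reduction to (7).** Put $z=1-x$. In the coordinates $u=(z^{-F}-1)/F$ and $z^{-F}y$, also used in [R], system (L) is potential, with
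$$\Phi=z^{-2F}Q(z),\qquad Q=\frac{Dz^2}{2-2F}+\frac{(1+2D)z}{2F-1}-\frac{1+D}{2F},\qquad\frac{d\Phi}{dz}=\frac{(1-z)(1+D-Dz)}{z^{2F+1}}.$$
Let $z_*=\max(0,1+1/D)$. The function $\Phi$ increases on $(z_*,1)$ and decreases to $0$ on $(1,\infty)$. It is negative just to the right of $z_*$. This is clear for $D\ge-1$, and for $D<-1$ it follows from $Q(z_*)=-\frac{z_*(D+F)}{2F(F-1)(2F-1)}$.

So $Q$ has roots $z_2<z_1$ with $z_*<z_1<1$, and the annulus projects onto $z>z_1$. Since $D<-\frac12$ we have $z_1+z_2>0$, so $a:=-z_2/z_1$ lies in $(-1,1)$. Vieta's formulas give
$$\frac{16a}{(1-a)^2}=\frac{(2F-1)^2}{F(F-1)}\Big(\frac1{(1+2D)^2}-1\Big),$$
so $a$ is strictly increasing in $D$.

The substitution $z=z_1\frac{1+at}{1-t}$ gives (7) with $\sigma=2F-2$ and $\tau=F$. The functions $\varphi$ and $\psi$ are positive multiples of $(1+at)^{-2F}$ and $(1+at)^{-F-1}$. Thus $\kappa>2$ means $F<\frac43$, and $\kappa>\frac52$ means $e:=2\sigma<1$. Up to positive factors, $Z(-\frac32)$ and $Z(-\frac52)$ are
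$$J_1=\int_0^1t^{-3/2}(1-t)^{-\sigma}(1+at)^{1+\sigma}dt,\qquad J_2=\int_0^1t^{-5/2}(1-t)^{-e}(1+at)^{3+e}dt.$$
These are understood by continuation: subtract a Taylor polynomial of the last factor and integrate its monomials with the Beta function $B$.

By Lemma 5, the curve $D=\mathcal G(F)$ is $\{J_1=0\}$. Since $\partial_aJ_1$ is a convergent positive integral, $J_1$ changes sign across it. It remains to prove the following.

**Claim.** *If $0<e<1$ and $J_1=0$, then $J_2>0$.*

We use $B(x,y)=\frac{x+y}xB(x+1,y)$. The equation $J_1=0$ reads
$$(1-e)B(\tfrac12,1-\sigma)=\int_0^1t^{-3/2}(1-t)^{-\sigma}\big((1+at)^{1+\sigma}-1\big)dt.$$
This forces $a>0$. For $0\le y\le1$ we have $(1+y)^{1+\sigma}\le(1+y)(1+\sigma y)\le1+(1+e)y$. So the right side is at most $(1+e)aB(\frac12,1-\sigma)$, which gives
$$a\ge a_*:=\frac{1-e}{1+e}.$$

The function $(1+y)^{3+e}$ has positive fourth derivative, so it dominates its cubic Taylor polynomial. Therefore
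$$\frac{J_2}{B(\frac12,1-e)}\ge-\frac{1-4e^2}3-(1-2e)(3+e)a+\frac{(3+e)(2+e)}2a^2+\frac{(3+e)(2+e)(1+e)}{6(3-2e)}a^3=:S(a).$$

If $e\ge\frac12$, no term is negative and $S(a)>0$.

If $e<\frac12$, then $S(a)/a^2$ is increasing for $a>0$, so it suffices to check $a=a_*$. Combine the two middle terms and use $\frac{3+e}{3-2e}\ge1+e$ in the last:
$$\begin{aligned}6(1+e)^2S(a_*)&\ge-2(1-4e^2)(1+e)^2+3e(3+e)(1-e)(1+3e)+(1+e)(2+e)(1-e)^3\\&=2e+25e^2-e^3-e^4-e^5>0.\end{aligned}$$
This proves the claim and Theorem 4. ∎
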